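\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}{Conjecture}
\newtheorem{thmmain}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn-nn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\oc}{oc}
\newcommand{\Db}{{\mathcal D}^{\mathrm b}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\pt}{\Spec\bbC}
\numberwithin{equation}{section}

\title[A short proof of Pan's counterexample]{A short proof of Pan's
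counterexample to the Polishchuk--Van den Bergh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pan disproved Conjecture A of Polishchuk and Van den Bergh by means of
an $S_3$ action on the curve $y^2=t^{12h-5}+t$, $h\geq1$. We give a
short proof of his theorem. By Serre duality, the derived fibre of an
exceptional object at a ramification point of this action contains
exactly two of the three characters of the stabilizer, and completely
orthogonal exceptional objects share no character. So the derived
category of two points does not embed. The same argument gives Pan's
formula $\sum_i\lfloor e_i/2\rfloor$ for the largest number of
completely orthogonal exceptional objects over any quotient curve of
positive genus.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

We work over $\bbC$. If a finite group $G$ acts on a variety $X$, then
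$\Db(X)$ and $\Db_G(X)$ denote the bounded derived categories of
coherent sheaves and of equivariant coherent sheaves. An element
$g\in G$ has fixed locus $X^g$ and centralizer $C_G(g)$, and we call
$X^g/C_G(g)$ its fixed quotient.

The Hochschild homology of $\Db_G(X)$ is a direct sum indexed by the
conjugacy classes of $G$. Polishchuk and Van den Bergh proposed a
condition under which the category itself should decompose in the same
way \cite[Conjecture~A]{PV}.

\begin{cnj}[Polishchuk--Van den Bergh]\label{conj:original}
If $X$ is smooth and quasiprojective, the action is effective, and all
fixed quotients are smooth, then $\Db_G(X)$ has a semiorthogonal
decomposition indexed by the conjugacy classes, in which the component
of the class of $g$ is equivalent to $\Db(X^g/C_G(g))$.
\end{cnj}

The conjecture is proved in \cite{PV} for several families of
reflection groups, and an example in \cite{BGLL} shows why
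non-effective actions are left out. For a curve $C$, Polishchuk
decomposed $\Db_G(C)$ into $\Db(C/G)$ and an exceptional sequence
\cite[Theorem~1.2]{Polishchuk}. A fixed quotient with several points
asks for more, namely exceptional objects with no morphisms in either
direction. Pan recently showed that these need not exist. The purpose of
this note is a simpler proof of his main theorem.

\begin{thmmain}[Pan \cite{Pan}]\label{thm:main}
Let $h\geq1$, and let $C_h$ be the smooth projective curve with affine
equation
\begin{equation}\label{eq:family}
 y^2=t^{12h-5}+t.
\end{equation}
The group $S_3$ acts effectively on $C_h$ in such a way that:
\begin{enumerate}
\item the genera of $C_h$ and $C_h/S_3$ are $6h-3$ and $h$;
\item all orbits but one are free, and the stabilizers on the remaining
      orbit have order three;
\item a three-cycle has fixed quotient $\pt\amalg\pt$, and a
      transposition has empty fixed quotient;
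\item no $\bbC$-linear exact functor
      $\Db(\pt\amalg\pt)\to\Db_{S_3}(C_h)$ is fully faithful.
\end{enumerate}
This action is therefore a counterexample to
Conjecture~\ref{conj:original}.
\end{thmmain}

Pan derives (4) from a general formula, which our argument also yields.
We state it in his terminology.

\begin{dfn-nn}
In a $\bbC$-linear triangulated category $\calT$, put
$\Hom^q(E,F)=\Hom(E,F[q])$ and $\Hom^\bullet=\bigoplus_q\Hom^q$. Call
$E$ \emph{exceptional} if $\Hom^\bullet(E,E)=\bbC$, and call $E$ and $F$
\emph{completely orthogonal} if $\Hom^\bullet(E,F)=\Hom^\bullet(F,E)=0$.
The \emph{capacity} $\oc(\calT)$ is the supremum of the sizes of finite
sets of pairwise completely orthogonal exceptional objects.
\end{dfn-nn}

\begin{thmmain}[Pan \cite{Pan}]\label{thm:capacity}
Consider an effective action of a finite group $G$ on a smooth connected
projective curve $C$ whose quotient $Y=C/G$ has positive genus. If the
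nonfree orbits have stabilizers of orders $e_1,\ldots,e_b$, then
\[
 \oc\bigl(\Db_G(C)\bigr)=\sum_{i=1}^b\left\lfloor\frac{e_i}{2}\right\rfloor.
\]
The derived category of $n$ points has a $\bbC$-linear exact fully
faithful functor to $\Db_G(C)$ precisely when $n$ is at most this number.
\end{thmmain}

The proof in \cite[Section~1]{Pan} goes through the structure of
exceptional objects. It uses heredity to split complexes into sheaves,
splits off torsion, and excludes vector bundles and free orbits by
separate arguments. It then compares Ext groups with those of a completed
skew group algebra, computes the Euler form on the Grothendieck group of
that algebra's finite-length modules, and changes variables to make the
form a sum of squares. A broader structure theory for these categories
is developed in \cite{Elagin}.

We replace all of these steps by two applications of Serre duality to
the given complexes. The first shows that an invariant $1$-form
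annihilates every exceptional object, which thus has finite support.
Near a finite set, the reduced ramification divisor $D$ is equivariantly
an anticanonical divisor. The second application then shows that the
restriction of an exceptional object to $D$ has a two-dimensional
endomorphism algebra. But this restriction is just a graded
representation of the stabilizers, so it consists of two distinct
characters. The same exact sequence shows that completely orthogonal
objects give disjoint pairs. Statement (4) becomes the inequality
$2+2>3$.

Both uses of duality have precedents. The first is the argument of
\cite[Section~3]{Okawa}, whose key lemma is credited there to Kawatani;
see also \cite{KO}. The second adapts the observation of Seidel and
Thomas that exceptional objects restrict to spherical objects on an
anticanonical divisor \cite[Section~3]{ST}; for pairs of objects see
\cite[Section~4.2]{HK}. What we add is that this observation applies to
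$D$, although $C$ need not have any effective anticanonical divisor. The
curves, the action, the objects attaining the capacity and the idea of
counting disjoint pairs are Pan's. His pairs are extracted from the Euler
form, and they agree with ours up to a shift of indices.

Section~\ref{sec:capacity} attaches a pair of characters to each
exceptional object and deduces Theorem~\ref{thm:capacity}.
Section~\ref{sec:family} writes Pan's action in coordinates that make it
linear and proves Theorem~\ref{thm:main}. We do not revisit the results
of \cite{Pan} on embeddings linear over $Y$ or on quotients of genus
zero.

\subsection*{Conventions}
Morphisms are taken in equivariant derived categories, and restrictions
to subschemes are derived. The canonical bundle $\omega_C$, the line
bundles of invariant divisors and pullbacks from $Y$ have their natural
equivariant structures. The support of a complex is the union of the
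supports of its cohomology sheaves.

\section{Exceptional objects and their derived fibres}
\label{sec:capacity}

In this section $G$ and $\pi:C\to Y$ are as in
Theorem~\ref{thm:capacity}. Let $D=D_1+\cdots+D_b$ be the reduced union
of the nonfree orbits, $\iota:D\to C$ its inclusion, and $B$ its reduced
image in $Y$. We need two classical facts. The first is Serre duality:
\begin{equation}\label{eq:serre}
 \Hom^q(E,F\otimes\omega_C)\cong\Hom^{1-q}(F,E)^*
 \qquad(E,F\in\Db_G(C)).
\end{equation}
This is the usual duality on $C$ \cite[Theorem~3.12]{Huybrechts}, after
taking $G$-invariants. The second is the ramification formula
\begin{equation}\label{eq:hurwitz}
 \pi^*\bigl(\omega_Y(B)\bigr)\cong\omega_C(D).
\end{equation}
The map here is pullback of forms, so it is equivariant. It is invertible
because $\pi$ is $z\mapsto z^e$ in local analytic coordinates, and
$d(z^e)/z^e=e\,dz/z$.

\subsection{Finiteness of the support}

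\begin{lem}\label{lem:support}
An exceptional object $E$ of $\Db_G(C)$ has finite support.
\end{lem}
\begin{proof}
As $\genus(Y)\geq1$, there is a nonzero regular $1$-form on $Y$. Its
pullback $\eta$ is invariant, so multiplication by $\eta$ is a morphism
$E\to E\otimes\omega_C$ in $\Db_G(C)$. This morphism is zero, because
$\Hom^0(E,E\otimes\omega_C)\cong\Hom^1(E,E)^*=0$. It is also an
isomorphism on the open set where $\eta\ne0$. Hence $E$ is supported on
the zeros of $\eta$.
\end{proof}

\subsection{The two characters of an exceptional object}
Pick $P_i\in D_i$ and let $H_i$ be its stabilizer. This group acts
faithfully on the cotangent line at $P_i$, through a character
$\alpha_i$. So it is cyclic, with characters
$\alpha_i^0,\ldots,\alpha_i^{e_i-1}$. An equivariant sheaf on
$D_i=G/H_i$ is the same as a representation of $H_i$. Equivariant
coherent sheaves on $D$ therefore form a semisimple category, whose
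simple objects are indexed by the disjoint union $\Lambda$ of the
character groups of the $H_i$.

For $\lambda\in\Lambda$, let $m_\lambda(E)$ be the multiplicity of
$\lambda$ in the direct sum of all cohomology sheaves of $E|_D$. By
semisimplicity and Schur's lemma,
\begin{equation}\label{eq:schur}
 \dim\Hom^\bullet(E|_D,F|_D)
 =\sum_{\lambda\in\Lambda}m_\lambda(E)\,m_\lambda(F).
\end{equation}

\begin{prp}\label{prop:pairs}
Let $E$ and $F$ be exceptional objects of $\Db_G(C)$. Exactly two
elements of $\Lambda$ occur in $E|_D$, each with multiplicity one. If $E$
and $F$ are completely orthogonal, then no element of $\Lambda$ occurs in
both $E|_D$ and $F|_D$.
\end{prp}
\begin{proof}
The set $\pi(\Supp F)$ is finite by Lemma~\ref{lem:support}, so we can
write $\omega_Y(B)\cong\calO_Y(A-A')$ with effective divisors $A,A'$ that
avoid it. The natural maps
\[
 F\longleftarrow F(-\pi^*A')\longrightarrow F(\pi^*A-\pi^*A')
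\]
are isomorphisms near $\Supp F$, and all three complexes are acyclic
elsewhere. They are thus isomorphisms in $\Db_G(C)$. By
\eqref{eq:hurwitz} the last term is $F\otimes\omega_C(D)$, whence
$F(-D)\cong F\otimes\omega_C$. Tensoring
$0\to\calO_C(-D)\to\calO_C\to\calO_D\to0$ with $F$ now gives an exact
triangle
\[
 F\otimes\omega_C\longrightarrow F\longrightarrow\iota_*(F|_D)
 \longrightarrow F\otimes\omega_C[1].
\]
Apply $\Hom^\bullet(E,-)$. By adjunction and \eqref{eq:serre} we obtain,
for every $q$, an exact sequence
\begin{multline*}
 \Hom^{1-q}(F,E)^*\longrightarrow\Hom^q(E,F)
 \longrightarrow\Hom^q(E|_D,F|_D)\\
 \longrightarrow\Hom^{-q}(F,E)^*\longrightarrow\Hom^{q+1}(E,F).
\end{multline*}

Take $F=E$. The middle term vanishes for $q\ne0$, and for $q=0$ the
sequence reads $0\to\bbC\to\Hom^0(E|_D,E|_D)\to\bbC\to0$. So
$\sum_\lambda m_\lambda(E)^2=2$ by \eqref{eq:schur}, which is the first
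assertion. If $E$ and $F$ are completely orthogonal, the middle term
vanishes for every $q$. So $\sum_\lambda m_\lambda(E)m_\lambda(F)=0$,
which is the second.
\end{proof}

This proposition is all that Theorem~\ref{thm:main} requires. To get the
general formula we add a parity remark and Pan's examples.

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Let $E$ be exceptional. Since $E$ is a perfect complex, the alternating
sum $\sum_q(-1)^q\dim H^q(E|_P)$ does not depend on the point $P\in C$.
It is zero by Lemma~\ref{lem:support}. Each $E|_{P_i}$ thus has
cohomology of even total dimension, so the two characters of $E$ belong
to the same $H_i$. The characters of $H_i$ contain at most
$\lfloor e_i/2\rfloor$ disjoint pairs, and Proposition~\ref{prop:pairs}
gives the upper bound.

For the lower bound, let $S_{i,k}=\iota_*\alpha_i^k$. This is the cokernel
of the inclusion $\calO_C(-(k+1)D_i)\to\calO_C(-kD_i)$, which restricts to
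zero on $D_i$ and is invertible elsewhere. Hence
$S_{i,k}|_D\cong\alpha_i^k\oplus\alpha_i^{k+1}[1]$, and adjunction gives
\[
 \Hom^\bullet(S_{i,k},S_{j,l})
 \cong\Hom^\bullet\bigl(\alpha_i^k\oplus\alpha_i^{k+1}[1],\,\alpha_j^l\bigr).
\]
Let $k$ and $l$ be even, with $0\leq k\leq e_i-2$ and $0\leq l\leq e_j-2$.
Then the right side is $\bbC$ if $(i,k)=(j,l)$ and zero otherwise. This
produces $\sum_i\lfloor e_i/2\rfloor$ pairwise completely orthogonal
exceptional objects.

Finally, a fully faithful $\bbC$-linear exact functor sends the structure
sheaves of $n$ points to $n$ such objects. Conversely, $n$ such objects
$E_1,\ldots,E_n$ define the fully faithful functor
$(V_1,\ldots,V_n)\mapsto\bigoplus_jV_j\otimes_\bbC E_j$ on $n$-tuples of
complexes of vector spaces.
\end{proof}

\section{Proof of the counterexample}
\label{sec:family}

Let $h\geq1$. The binary form $f=uv(u^{12h-6}+v^{12h-6})$ has $12h-4$
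distinct zeros on $\bbP^1$. Consequently the curve
\[
 w^2=f(u,v)\qquad\text{in }\bbP(1,1,6h-2)
\]
is a smooth connected double cover of $\bbP^1$, branched at these zeros.
Its chart $(u,v,w)=(t,1,y)$ is \eqref{eq:family}, so it is $C_h$. Let
$S_3$ act on $(u,v)$ by its two-dimensional irreducible representation
and on $w$ by the sign character. For a primitive cube root of unity
$\zeta$, a three-cycle $r$ and a transposition $s$ then act by
\[
 r(u,v,w)=(\zeta^{-1}u,\zeta v,w),\qquad s(u,v,w)=(v,u,-w).
\]
Both maps preserve $w^2$ and $f$, so $S_3$ acts on $C_h$. The action is
effective, since the six induced maps $t\mapsto\zeta^kt^{\pm1}$ of
$\bbP^1$ are distinct.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\bbP^1$ the three-cycles fix only $t=0$ and $t=\infty$. These are
zeros of $f$, so each has a single preimage in $C_h$. The two preimages
are fixed by $r$ and exchanged by $s$. A fixed point of $s$ must lie over
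$t=\pm1$. There $s$ acts by $y\mapsto-y/t^{6h-2}=-y$, while
$y^2=\pm2\neq0$. So $s$ and its conjugates have no fixed point. This
proves (2). It also proves (3), because the centralizer
$\langle r\rangle$ of $r$ acts trivially on the two fixed points.

The Riemann--Hurwitz formulas for $C_h\to\bbP^1$ and $C_h\to C_h/S_3$ give
\[
 2\genus(C_h)-2=-4+(12h-4)=6\bigl(2\genus(C_h/S_3)-2\bigr)+4,
\]
and (1) follows.

The quotient has genus $h\geq1$, so Proposition~\ref{prop:pairs} applies,
and $\Lambda$ has three elements by (2). A fully faithful functor as in
(4) would send the structure sheaves of the two points to completely
orthogonal exceptional objects. These would give two disjoint two-element
subsets of $\Lambda$, which is impossible. This proves (4).

The fixed quotients are the smooth curve $C_h/S_3$, two reduced points,
and the empty scheme. The hypotheses of Conjecture~\ref{conj:original}
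are therefore satisfied, while by (3) and (4) the component it predicts
for the three-cycles does not exist.
\end{proof}

\end{document}
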